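\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\ordmatch}{order-match}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mi}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[A short proof of the Hien--Trung bound]{A short proof of the Hien--Trung bound for the regularity of symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the Stanley--Reisner ideal of a simplicial complex $\Delta$. Hien and Trung proved that $\reg(I^{(n)})\leqslant \delta(n-1)+b$ for all $n\geqslant 1$, where $\delta=\lim_{n\to\infty}\reg(I^{(n)})/n$ and $b$ is the largest regularity of the Stanley--Reisner ideal of a complex generated by facets of $\Delta$. We derive this bound from a single computation in the \v Cech complex, without convex polyhedra or simplicial homology. The argument also shows that $\delta$ exists, and that equality at $n=2$ forces equality for all $n\geqslant 2$.
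\end{abstract}

\maketitle

\section*{Introduction}

We work in the standard graded ring $R=K[x_1,\ldots,x_r]$, where $K$ is an arbitrary field. The symbolic powers of a homogeneous ideal $I$ are the ideals
$$I^{(n)}=\bigcap_{\mathfrak p\in\Min(I)}(I^nR_{\mathfrak p}\cap R),\qquad n\geqslant 1.$$

While $\reg(I^n)$ is eventually linear in $n$ \cite{CHT,K}, this can fail for $\reg(I^{(n)})$, even among square-free monomial ideals \cite{DHNT}. For such ideals the function still has an asymptotic slope
$$\delta(I)=\lim_{n\to\infty}\frac{\reg(I^{(n)})}{n},$$
as Hoa and T.~N.~Trung showed in \cite{HoT1}.

Write $I_\Delta$ for the Stanley--Reisner ideal of a simplicial complex $\Delta$, and $\F(\Delta)$ for its set of facets. The purpose of this note is to give a short, self-contained proof of the following theorem of Hien and T.~N.~Trung \cite[Theorem 2.3]{HiT}.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it For every simplicial complex $\Delta$ and every $n\geqslant 1$,
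$$\reg(I_\Delta^{(n)})\leqslant \delta(I_\Delta)(n-1)+b,$$
where $b$ is the maximum of $\reg(I_\Gamma)$ over the subcomplexes $\Gamma$ of $\Delta$ with $\F(\Gamma)\subseteq\F(\Delta)$.}
\medskip

The proof in \cite{HiT} is the only one we know of in the literature. It uses Takayama's formula and a description of degree complexes to place a multidegree in a polytope. It then compares the vertices of that polytope with $\delta$, and handles negative coordinates by a localization lemma for regularity. Finally, it brings in $b$ through links and Hochster's formula.

Our idea is as follows. Take a nonzero multigraded component of the local cohomology of $R/I_\Delta^{(n)}$, and write its degree as $\alpha-\beta$, where $\alpha,\beta\in\N^r$ have disjoint supports. The \v Cech complex in this degree sees $\alpha$ and $n$ only through the list of facets $F$ with $\sum_{j\notin F}\alpha_j<n$. We may therefore \emph{delete} $\alpha$, passing to the complex $\Gamma$ generated by these facets, and this produces $b$. We may also \emph{multiply} $\alpha$ and $n-1$ by any $k\geqslant 1$, and as $k\to\infty$ this produces $\delta(n-1)$. None of the steps listed in the previous paragraph is then needed.

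Both ingredients have precedents. The \v Cech computation is the one underlying the formulas of Hochster and Takayama \cite{T} and the description of degree complexes of symbolic powers in \cite{MT,HoT2}; we carry out in full the small part that we need. Dilation of exponents underlies the inequality
$$a_i(R/I^{(m)})\geqslant k\,a_i(R/I^{(\lceil m/k\rceil)})$$
of Monta\~no and N\'u\~nez-Betancourt \cite[Theorem 3.4]{MN}, where $a_i$ is the top degree of the $i$-th local cohomology. Their inequality could replace the polytopes in \cite{HiT}, but it dilates $\beta$ as well, so the other steps of that proof would remain. Closest to our argument is Seyed Fakhari's proof of \cite[Theorem 3.1]{F}, which dilates only the nonnegative part of a degree in order to bound the regularity of higher symbolic powers from below. A limit along a ray, directed by a vertex of the polytope, also occurs in \cite[Lemma 1.11]{HiT}. Our contribution is to observe that the ray through $\alpha$ itself suffices, and that one lemma then yields both terms of the bound.

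Section 1 fixes notation and recalls textbook facts. Section 2 contains the whole proof of Theorem \ref{main}. Section 3, which that proof does not use, treats the existence of $\delta$, the case of equality, and edge ideals.

\section{Preliminaries}

We refer to \cite{E,MS} for the facts in this section. Put $[r]=\{1,\ldots,r\}$ and $\mi=(x_1,\ldots,x_r)$. For $\gamma\in\Z^r$, put $x^\gamma=x_1^{\gamma_1}\cdots x_r^{\gamma_r}$, $|\gamma|=\gamma_1+\cdots+\gamma_r$ and $\supp\gamma=\{j\mid\gamma_j\ne0\}$.

\subsection{Regularity and the \v Cech complex}
For $\sigma\subseteq[r]$, let $R_\sigma=R[x_j^{-1}\mid j\in\sigma]$. If $J$ is a monomial ideal, then $H^i_\mi(R/J)$ is the $i$-th cohomology of the $\Z^r$-graded \v Cech complex
$$C^i=\bigoplus_{|\sigma|=i}R_\sigma/JR_\sigma .$$
Its differential consists of the natural maps from the summand of $\sigma$ to the summand of $\sigma\cup\{j\}$, with signs depending only on $\sigma$ and $j$. If $J$ is nonzero and proper, then
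\begin{equation}\label{reg}
\reg(J)=\reg(R/J)+1=\max\{|\gamma|+i+1\mid H^i_\mi(R/J)_\gamma\ne0\}.
\end{equation}

\subsection{Simplicial complexes and symbolic powers}
For $F\subseteq[r]$, let $P_F=(x_j\mid j\notin F)$. A simplicial complex $\Delta$ on $[r]$ has
$$I_\Delta=\bigcap_{F\in\F(\Delta)}P_F\qquad\text{and}\qquad I_\Delta^{(n)}=\bigcap_{F\in\F(\Delta)}P_F^n .$$
For the void complex, which has no faces, these intersections are $R$. Theorem \ref{main} has no content when $I_\Delta$ is $0$ or $R$, so we assume from now on that $I_\Delta$ is nonzero and proper.

\section{Regularity of symbolic powers}

We begin with the computation on which everything rests.

\begin{lem}\label{key}
Let $n\geqslant1$, and let $\alpha,\beta\in\N^r$ have disjoint supports. Let $\Gamma$ be the complex whose facets are those $F\in\F(\Delta)$ with $\sum_{j\notin F}\alpha_j<n$. Then, for every $i$,
$$H^i_\mi(R/I_\Delta^{(n)})_{\alpha-\beta}\cong H^i_\mi(R/I_\Gamma)_{-\beta}.$$
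\end{lem}

\begin{proof}
The component of $R_\sigma$ of degree $\alpha-\beta$ is $Kx^{\alpha-\beta}$ if $\supp\beta\subseteq\sigma$, and is zero otherwise. Suppose that $\supp\beta\subseteq\sigma$. If $\sigma\not\subseteq F$, then $P_F^nR_\sigma=R_\sigma$. If $\sigma\subseteq F$, then no variable of $P_F$ is inverted or divides $x^\beta$, so $x^{\alpha-\beta}\notin P_F^nR_\sigma$ exactly when $\sum_{j\notin F}\alpha_j<n$. As localization commutes with finite intersections,
$$x^{\alpha-\beta}\notin I_\Delta^{(n)}R_\sigma\iff\sigma\in\Gamma .$$

Thus, in degree $\alpha-\beta$, the \v Cech complex of $R/I_\Delta^{(n)}$ has one basis vector $e_\sigma$ for each $\sigma\in\Gamma$ containing $\supp\beta$. The differential sends $e_\sigma$ to $\sum\pm e_{\sigma\cup\{j\}}$, with the \v Cech signs, summed over the $j\notin\sigma$ with $\sigma\cup\{j\}\in\Gamma$. This description involves only $\Gamma$ and $\beta$. Replacing $(\Delta,n,\alpha)$ by $(\Gamma,1,0)$ changes neither of them, and the lemma follows.
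\end{proof}

The main theorem follows by applying the lemma twice.

\begin{thm}\label{main}
For every simplicial complex $\Delta$ and every $n\geqslant 1$,
$$\reg(I_\Delta^{(n)})\leqslant \delta(I_\Delta)(n-1)+b,$$
where $b$ is the maximum of $\reg(I_\Gamma)$ over the subcomplexes $\Gamma$ of $\Delta$ with $\F(\Gamma)\subseteq\F(\Delta)$.
\end{thm}

\begin{proof}
Put $I=I_\Delta$. By \eqref{reg}, there are an index $i$ and vectors $\alpha,\beta\in\N^r$ with disjoint supports such that $H^i_\mi(R/I^{(n)})_{\alpha-\beta}\ne0$ and
$$\reg(I^{(n)})=|\alpha|+c,\qquad\text{where } c=i+1-|\beta|.$$
Let $\Gamma$ be as in Lemma \ref{key}. For $k\geqslant1$, put $m=k(n-1)+1$. An integer $s$ satisfies $s<n$ if and only if $ks<m$, so the pair $(m,k\alpha)$ defines the same complex $\Gamma$ as $(n,\alpha)$. Lemma \ref{key} gives
$$H^i_\mi(R/I^{(m)})_{k\alpha-\beta}\cong H^i_\mi(R/I_\Gamma)_{-\beta}\cong H^i_\mi(R/I^{(n)})_{\alpha-\beta}\ne0 .$$
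In particular $0\ne I\subseteq I_\Gamma\ne R$, and \eqref{reg} yields
\begin{equation}\label{two}
c\leqslant\reg(I_\Gamma)\leqslant b\qquad\text{and}\qquad k|\alpha|+c\leqslant\reg(I^{(m)}).
\end{equation}
Divide the last inequality by $k$ and let $k\to\infty$. The right side tends to $\delta(I)(n-1)$; this includes the case $n=1$, where $m=1$ for all $k$. Hence $|\alpha|\leqslant\delta(I)(n-1)$, and
$$\reg(I^{(n)})=|\alpha|+c\leqslant\delta(I)(n-1)+b.\qedhere$$
\end{proof}

\begin{exm}
The bound can be attained for all $n$. If $I_\Delta=(x_1\cdots x_r)$, then $\reg(I_\Delta^{(n)})=rn$. Each $I_\Gamma$ is generated by a divisor of $x_1\cdots x_r$, so $\delta(I_\Delta)=b=r$. More generally, equality holds for matroid complexes that are not cones \cite[Example 2.7]{HiT}.
\end{exm}

\begin{rem}
The proof of $|\alpha|\leqslant\delta(I)(n-1)$ used only that $H^i_\mi(R/I^{(n)})_{\alpha-\beta}\ne0$. It therefore also gives $a_i(R/I^{(n)})\leqslant\delta(I)(n-1)$ for every $i$, which is \cite[Theorem 2.2]{HiT}.
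\end{rem}

\section{Applications}

We first record what \eqref{two} says before passing to the limit. Part (2) below shows that even the existence of $\delta(I)$ need not be quoted; its deduction from part (1) follows the proof of convergence in \cite{MN}.

\begin{cor}
Let $I=I_\Delta$ and $g(n)=\reg(I^{(n)})-b$.
\begin{enumerate}
\item If $k,n\geqslant1$ and $k(n-1)<m\leqslant kn$, then $g(m)\geqslant k\,g(n)$.
\item The limit $\delta(I)$ exists and is finite.
\item If equality holds in Theorem \ref{main} for $n=2$, then it holds for all $n\geqslant2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For every such $m$, an integer $s$ satisfies $s<n$ if and only if $ks<m$. So \eqref{two}, whose proof does not involve $\delta(I)$, holds for this $m$. Since $c-b\leqslant0$,
$$g(m)\geqslant k|\alpha|+(c-b)\geqslant k(|\alpha|+c-b)=k\,g(n).$$

(2) Fix $n$. For $m\geqslant n^2$, the integer $k=\lceil m/n\rceil$ is at least $n$, so $k(n-1)\leqslant kn-n<m\leqslant kn$. By (1), $\liminf_m g(m)/m\geqslant g(n)/n$. Hence $g(m)/m$ tends to $\sup_n g(n)/n$. The minimal generators of $I^{(n)}$ divide $(x_1\cdots x_r)^n$, so the Taylor resolution gives $\reg(I^{(n)})\leqslant rn$, and the supremum is finite.

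(3) If $g(2)=\delta(I)$, then (1) gives $g(k+1)\geqslant k\,\delta(I)$ for all $k\geqslant1$. Theorem \ref{main} is the reverse inequality.
\end{proof}

We next give a direct route from Theorem \ref{main} to the bound for edge ideals in \cite{HiT}. For a nonempty family $\A$ of subsets of $[r]$, let $J_\A=\bigcap_{F\in\A}P_F$. Let $\ell(\A)$ be the largest $s\geqslant0$ for which there are $F_0,\ldots,F_s\in\A$ with
\begin{equation}\label{chain}
F_0\supsetneq F_0\cap F_1\supsetneq\cdots\supsetneq F_0\cap\cdots\cap F_s .
\end{equation}
The following lemma is the Alexander dual form of the known bound for projective dimension by the length of the lcm-lattice, a consequence of \cite{GPW}. We include a proof.

\begin{lem}\label{length}
$\reg(R/J_\A)\leqslant\ell(\A)$.
\end{lem}

\begin{proof}
We use induction on $|\A|$. If $|\A|=1$, both sides are $0$. Otherwise, choose $F\in\A$ maximal under inclusion, and put $\A'=\A\setminus\{F\}$ and $\A''=\{F\cap F'\mid F'\in\A'\}$. Sums of monomial ideals distribute over intersections, so $J_{\A'}+P_F=J_{\A''}$. The exact sequence
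$$0\to R/J_\A\to R/J_{\A'}\oplus R/P_F\to R/J_{\A''}\to0$$
and induction give $\reg(R/J_\A)\leqslant\max\{\ell(\A'),\ell(\A'')+1\}$. Clearly $\ell(\A')\leqslant\ell(\A)$. Every member of $\A''$ is a proper subset of $F$, so putting $F$ in front of a chain \eqref{chain} for $\A''$ gives one for $\A$. Thus $\ell(\A'')+1\leqslant\ell(\A)$.
\end{proof}

Let $G$ be a graph on $[r]$ with at least one edge. Its edge ideal $I(G)$ is $I_\Delta$, where the facets of $\Delta$ are the maximal independent sets of $G$. Disjoint edges $\{u_1,v_1\},\ldots,\{u_s,v_s\}$ form an \emph{ordered matching} \cite{CV} if the $u_i$ form an independent set and $u_i$ is not adjacent to $v_j$ for $i>j$. The largest such $s$ is denoted by $\ordmatch(G)$. As in \cite{HiT}, we use the equality $\delta(I(G))=2$ from \cite[Example 4.4]{DHNT}.

\begin{thm}[{\cite[Theorem 3.4]{HiT}}]
For all $n\geqslant1$,
$$\reg(I(G)^{(n)})\leqslant 2n+\ordmatch(G)-1.$$
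\end{thm}

\begin{proof}
Lemma \ref{length} gives $b\leqslant\ell(\F(\Delta))+1$. By Theorem \ref{main}, it is enough to build an ordered matching of size $s$ from maximal independent sets $F_0,\ldots,F_s$ satisfying \eqref{chain}.

For $1\leqslant j\leqslant s$, choose $u_j\in(F_0\cap\cdots\cap F_{j-1})\setminus F_j$. Since $F_j$ is maximal, $u_j$ has a neighbor $v_j\in F_j$. The $u_j$ are distinct and lie in $F_0$, so they form an independent set containing no $v_j$. For $i>j$, both $u_i$ and $v_j$ lie in $F_j$, so they are not adjacent; in particular $v_i\ne v_j$. Hence the edges $\{u_j,v_j\}$ form an ordered matching.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} A. Constantinescu and M. Varbaro, \emph{Koszulness, Krull dimension, and other properties of graph-related algebras}, J. Algebraic Combin. \textbf{34} (2011), 375--400.

\bibitem{CHT} S. D. Cutkosky, J. Herzog and N. V. Trung, \emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. \textbf{118} (1999), 243--261.

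\bibitem{DHNT} L. X. Dung, T. T. Hien, H. D. Nguyen and T. N. Trung, \emph{Regularity and Koszul property of symbolic powers of monomial ideals}, Math. Z. \textbf{298} (2021), 1487--1522.

\bibitem{E} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{GPW} V. Gasharov, I. Peeva and V. Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem{HiT} T. T. Hien and T. N. Trung, \emph{Regularity of symbolic powers of square-free monomial ideals}, Ark. Mat. \textbf{61} (2023), 99--121. Numbering follows the arXiv version of August 2021.

\bibitem{HoT1} L. T. Hoa and T. N. Trung, \emph{Partial Castelnuovo--Mumford regularities of sums and intersections of powers of monomial ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 229--246.

\bibitem{HoT2} L. T. Hoa and T. N. Trung, \emph{Castelnuovo--Mumford regularity of symbolic powers of two-dimensional square-free monomial ideals}, J. Commut. Algebra \textbf{8} (2016), 77--88.

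\bibitem{K} V. Kodiyalam, \emph{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{MT} N. C. Minh and N. V. Trung, \emph{Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals}, Adv. Math. \textbf{226} (2011), 1285--1306.

\bibitem{MN} J. Monta\~no and L. N\'u\~nez-Betancourt, \emph{Splittings and symbolic powers of square-free monomial ideals}, Int. Math. Res. Not. IMRN (2021), 2304--2320; arXiv:1809.02308.

\bibitem{F} S. A. Seyed Fakhari, \emph{Some inequalities regarding the regularity of powers of monomial ideals}, arXiv:2401.12446.

\bibitem{T} Y. Takayama, \emph{Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals}, Bull. Math. Soc. Sci. Math. Roumanie (N.S.) \textbf{48} (2005), 327--344.

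\end{thebibliography}

\end{document}
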